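\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\git}{/\!/}

\begin{document}

\title{Refining the Morse stratification of the normsquare of the moment map without blowing up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Suppose that a complex reductive group $G$ acts linearly on a nonsingular
projective variety $X$, and fix a rational invariant inner product on the Lie
algebra of a maximal compact subgroup $K$. The normsquare of the moment map
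$\mu$ then divides $X$ into Morse strata $S_\beta$, the lowest being the
semistable set $X^{ss}$ \cite{K84,Ness}. Kirwan proved in
\cite[Proposition 5.1]{K05} that this stratification has a refinement by
nonsingular invariant subvarieties whose open stratum is the stable set $X^s$.
Its other strata are built inductively from sets of stable points in linear
sections of $X$ and in projectivised normal bundles. This note gives a short
proof of her theorem, including the inductive description of the strata
(Theorem \ref{main}).

Kirwan's proof runs through the partial desingularisation of \cite{K85}. It
needs a tower of blow-ups, their linearisations and semistable sets, Morse
stratifications of these quasi-projective varieties, and an account of how the
strata meet the exceptional divisors. Ib\'a\~nez N\'u\~nez \cite{IN} has
extended the construction to stacks with good moduli spaces. He too blows up,
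using the centres of Edidin and Rydh \cite{ER}, and then applies the theory of
$\Theta$-stratifications. The further refinement in \cite{BHK} also rests on
blow-ups.

Here nothing is blown up. Apart from standard geometric invariant theory, we
use only the Morse stratification which is being refined and Luna's slice
theorem. In a slice, a semistable point whose orbit is not closed becomes a
nonzero unstable vector in a representation $W$. Since $\dim\PP(W)<\dim X$, the
space $\PP(W)$ has already been stratified by induction. The one difficulty is
that slices are not unique. We overcome it by reading off the relevant part of
the vector intrinsically, as the leading term of a curve $t\mapsto\beta(t)x$.
A single computation, formula (\ref{Y}), then shows that the strata are well
defined and nonsingular and gives their bundle structure.

Several of the ideas have earlier sources. Sorting points by the stabiliser of
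the associated closed orbit is due to Luna \cite{L73}. The order of contact of
$\beta(t)x$ with an invariant subvariety is Kempf's measure of instability
\cite{Kempf} (see also Hesselink \cite{H78,H81}). It underlies the balanced
filtration of \cite{IN}, from which we also take the labelling of strata by
lexicographically ordered sequences. Reduction to a slice is used by Lam
\cite{Lam} to study the asymptotics of the gradient flow. The form of the
bundles in $\S$3 is Kirwan's. What is offered here is their direct
construction. The K\"ahler, abelian and cohomological complements to the theorem
in \cite{K05} are not discussed.

The two results we rely on are stated in $\S$1. In $\S$2 semistable points are
sorted by their closed orbits, and in $\S$3 by their leading terms. The
induction is carried out in $\S$4, and $\S$5 deduces the theorem and compares
the strata with Kirwan's. One small correction to her description is needed
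(Example \ref{correction}).

\section{Background}

Neither varieties nor reductive groups are assumed to be connected. By a
\emph{cocharacter} we mean a rational multiple $\beta=\lambda/m$ of a
one-parameter subgroup. We put $\beta(t)=\lambda(t^{1/m})$ for real $t>0$, and
all limits are taken as $t\to0$. The inner product gives a
conjugation-invariant norm $\|\beta\|$, which is inherited by every reductive
subgroup. Let $\stab\beta$ be the centraliser of $\beta$, and put
\[
U_\beta=\{u\in G:\beta(t)u\beta(t)^{-1}\to1\},\qquad
P_\beta=U_\beta\rtimes\stab\beta .
\]

Let $X\subseteq\PP(V)$, where $V$ is a representation of $G$. Write $V_\beta$
for the subspace on which $\beta(t)$ acts as $t^{\|\beta\|^2}$, and
$V_{>\beta}$ for the sum of the higher weight spaces. Put
$Z_\beta=X\cap\PP(V_\beta)$. Let $Z_\beta^{ss}$ be its semistable set for
$\stab\beta$, the linearisation being twisted by the rational character dual to
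$-\beta$. Finally let
\[
Y_\beta^{ss}=\{[v+v']\in X: [v]\in Z_\beta^{ss},\ v'\in V_{>\beta}\},\qquad
p_\beta([v+v'])=[v].
\]
In particular $Y_0^{ss}=Z_0^{ss}=X^{ss}$.

\begin{prop}[{\cite[$\S\S$12--13]{K84}}]\label{morse}
Up to conjugacy only finitely many $\beta$ have $Z_\beta^{ss}\ne\emptyset$.
The corresponding sets $S_\beta=GY_\beta^{ss}$ are the Morse strata, and they
partition $X$. Moreover:

\noindent i) $Z_\beta$ is nonsingular, $Y_\beta^{ss}$ is $P_\beta$-invariant,
and $p_\beta:Y_\beta^{ss}\to Z_\beta^{ss}$ is a locally trivial fibration in
affine spaces, equivariant for $P_\beta\to\stab\beta$;

\noindent ii) $S_\beta$ is locally closed, and
$G\times_{P_\beta}Y_\beta^{ss}\to S_\beta$ is an isomorphism;

\noindent iii) $\overline{S_\beta}\subseteq S_\beta\cup
\bigcup_{\|\gamma\|>\|\beta\|}S_\gamma$.
\end{prop}

By (iii), strata of equal norm are open and closed in their union, which is
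locally closed. The proposition for disconnected $G$ therefore follows from
the connected case, since $G$ permutes the strata for $G^0$ and preserves
norms.

Let $W$ be a representation of a reductive subgroup $H\subseteq G$. We write
$Z_\beta^{ss}(W)$ for the set $Z_\beta^{ss}$ attached to $\PP(W)$, and
$W_\beta^{ss}\subseteq W_\beta\setminus\{0\}$ for the cone over it. These sets
are the same for $H$ and for $H^0$. Let $\Null W$ be the set of vectors whose
orbit closure contains $0$. Taking cones over the unstable strata of $\PP(W)$
gives
\begin{equation}\label{cone}
\Null W\setminus\{0\}=\bigsqcup_{\beta\ne0}\hat S_\beta,\qquad
\hat S_\beta\cong H\times_{P_\beta\cap H}(W_\beta^{ss}+W_{>\beta}),
\end{equation}
where $\beta$ runs over the conjugacy classes of cocharacters of $H$.

Now let $M$ be a nonsingular $G$-variety with a good quotient $M\to M\git G$,
such as $X^{ss}$. Each fibre of the quotient map contains exactly one closed
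orbit, which lies in the closure of every orbit in that fibre \cite{MFK}. A
$G$-map $M'\to M$ is \emph{strongly \'etale} if it is the base change of an
\'etale map $M'\git G\to M\git G$.

\begin{prop}[Luna's slice theorem \cite{L73}]\label{luna}
If $Gz$ is closed in $M$, then $H=G_z$ is reductive and there are strongly
\'etale maps
\[
M\longleftarrow M'\longrightarrow G\times_H\big(T_zM/T_z(Gz)\big),
\]
with $M'$ affine, which send some point of $M'$ to $z$ and to $[1,0]$
respectively.
\end{prop}

We call such a diagram a \emph{chart} centred at $z$, and its right hand side
the \emph{model}. A strongly \'etale map sends each fibre of the quotient map
isomorphically onto a fibre. It therefore preserves stabilisers, closedness of
orbits, and the existence of limits of the curves $\beta(t)x$.

\section{Stratifying semistable points by their closed orbits}

For $x\in M$ let $d(x)$ be the dimension of the stabiliser of a point of the
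closed orbit in $\overline{Gx}$. For a connected reductive subgroup
$R\subseteq G$, with normaliser $N$, put
\[
Z_R^\circ=\{z\in M: Gz\text{ is closed and }G_z^0=R\},\qquad
M_R=\{x\in M:\overline{Gx}\cap Z_R^\circ\neq\emptyset\}.
\]
As $R$ runs over conjugacy classes the sets $M_R$ partition $M$. Each $M_R$ is
covered by the images of finitely many charts centred at points of
$Z_R^\circ$.

In such a chart $H^0=R$, so $H\subseteq N$. The model is
$G\times_H(E\oplus W)$, where $E$ and $W$ are representations of $H$ such that
$R$ acts trivially on $E$ and $W^R=0$. The stabiliser of $[g,e,w]$ has
dimension at most $\dim R$, with equality exactly when $w=0$. In that case the
orbit is closed and the stabiliser has identity component $gRg^{-1}$. So in the
model we have $d\le\dim R$ and
\begin{equation}\label{model}
\begin{gathered}
Z_R^\circ=N\times_HE,\qquad GZ_R^\circ=G\times_HE,\\
M_R=\{d=\dim R\}=G\times_H(E\times\Null W).
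\end{gathered}
\end{equation}

\begin{lem}\label{coarse}
The function $d$ is upper semicontinuous. The sets $M_R$ are open and closed in
its level sets, and only finitely many are nonempty. The set $Z_R^\circ$ is
locally closed and nonsingular, and $G\times_NZ_R^\circ\to M$ is a locally
closed embedding with image $GZ_R^\circ$.
\end{lem}

\begin{proof}
A level set of $d$ can be partitioned into only finitely many nonempty open
sets. All the other assertions can be checked in charts, where they are read
off from (\ref{model}).
\end{proof}

When $M=X^{ss}$, the sets $Z_R^\circ$ can be expressed through stable points.
The linear section $Z_R=X\cap\PP(V^R)$ is a union of components of the fixed
point set of $R$, so it is nonsingular. Let $Z_R^s$ be its set of stable points
for the reductive group $N/R$.

\begin{lem}\label{stable}
If $M=X^{ss}$ then $Z_R^\circ$ is open in $Z_R^s$, and
\[
Z_R^\circ=Z_R^s\setminus\bigcup_{R'\supsetneq R}Z_{R'}^s ,
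\]
the union being over connected reductive subgroups $R'$.
\end{lem}

\begin{proof}
Recall that $z=[v]$ is semistable with closed orbit in $X^{ss}$ if and only if
$Gv$ is closed in $V$, and that then $G_z^0=G_v^0$. By the Kempf--Ness theorem
\cite{KN}, this happens if and only if $\mu$ vanishes somewhere on $Gz$.

If $z\in Z_R^\circ$, then $Nv=Gv\cap V^R$ is closed and the stabiliser of $v$
in $N/R$ is finite. Hence $z\in Z_R^s$.

Conversely let $z\in Z_R^s$, so that $Nv$ is closed. We show that $Gv$ is
closed (a criterion of Luna \cite{L75}). After conjugation, $R$ and $N$ are the
complexifications of $R\cap K$ and $N\cap K$. The moment map for $N\cap K$
vanishes at some $z'\in Nz$. But $\mu(z')$ is fixed by $R\cap K$, so it lies in
$\Lie(N\cap K)$ and must itself vanish. Thus $Gv$ is closed, and
$z\in Z_{R'}^\circ\subseteq Z_{R'}^s$ for $R'=G_z^0\supseteq R$.

This gives the formula. It also shows that $Z_R^\circ$ is cut out of $Z_R^s$ by
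the open condition $\dim G_z\le\dim R$.
\end{proof}

\section{Description of the strata by leading terms}

Fix $R$, and let $\NN$ be the restriction to $Z_R^\circ$ of the normal bundle
of $GZ_R^\circ$ in $M$. In the model, $\NN=N\times_H(E\times W)$. Since $R$
acts trivially on the base, decomposing $\NN$ into isotypic components shows
that it is locally a product as a bundle of representations of $R$. So for each
nonzero cocharacter $\beta$ of $R$ we have a locally trivial bundle
\[
D_{R,\beta}=\{(z,[v]):z\in Z_R^\circ,\ [v]\in Z_\beta^{ss}(\NN_z)\}
\subseteq\PP(\NN)
\]
over $Z_R^\circ$. Here and below, the fibre of a bundle may vary from one
component of the base to another. Put
\[
N_\beta=N\cap\stab\beta,\qquad Q_\beta=U_\beta\rtimes N_\beta ,
\]
and let $Q_\beta$ act on $D_{R,\beta}$ through $N_\beta$.

\begin{df}
Suppose that $\beta(t)x\to z\in Z_R^\circ$, and that
\[
\lim_{t\to0}\ t^{-\|\beta\|^2}f(\beta(t)x)
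\]
exists for every function $f$ which is regular near $z$ and vanishes on
$GZ_R^\circ$. This limit is a linear functional on the conormal space at $z$,
that is, a vector $v\in\NN_z$. We call $v$ the \emph{leading term} of $x$. Let
$Y_{R,\beta}$ be the set of points whose leading term exists and lies in
$(\NN_z)_\beta^{ss}$. Define
\[
\ell:Y_{R,\beta}\to D_{R,\beta},\quad \ell(x)=(z,[v]),
\qquad\text{and}\qquad \Sigma_{R,\beta}=GY_{R,\beta}.
\]
\end{df}

No chart enters this definition. To compute it in a chart we need the following
well known fact (compare \cite{BMRT}).

\begin{lem}\label{attract}
Let $H\subseteq G$ be reductive, and let $\beta$ fix $o\in G/H$. If
$\beta(t)y\to o$, then $y\in U_\beta o$.
\end{lem}

\begin{proof}
Apply Proposition \ref{luna} to $\CC^*$, acting on the affine variety $G/H$
through a positive multiple of $\beta$. It identifies the set $A$ of points
attracted to $o$ with the sum of the positive weight spaces in $T_o(G/H)$. This
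sum is the image of $\Lie U_\beta$, so the orbit $U_\beta o\subseteq A$ is open
in $A$. The orbit therefore contains $\beta(t)y$ for small $t$. It is invariant
under $\beta(t)$, so it contains $y$.
\end{proof}

\begin{prop}\label{key}
i) $Y_{R,\beta}$ is a $Q_\beta$-invariant nonsingular locally closed subvariety
of $M$. The map $\ell$ is a $Q_\beta$-equivariant fibration, locally trivial in
the \'etale topology, with fibres of the form $\CC^k\times\CC^*$.

\noindent ii) $\Sigma_{R,\beta}$ is locally closed, and
$G\times_{Q_\beta}Y_{R,\beta}\to\Sigma_{R,\beta}$ is an isomorphism.

\noindent iii) As $\beta$ runs over the $N$-conjugacy classes of nonzero
cocharacters of $R$, the sets $\Sigma_{R,\beta}$ partition
$M_R\setminus GZ_R^\circ$. Only finitely many are nonempty, and those with
equal $\|\beta\|$ are open and closed in their union.
\end{prop}

\begin{proof}
A strongly \'etale map pulls back $Z_R^\circ$, the ideal of $GZ_R^\circ$, the
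bundle $\NN$ and limits of curves, and hence also leading terms. So the
formation of $Y_{R,\beta}$, $D_{R,\beta}$ and $\ell$ commutes with \'etale base
change on $M\git G$. The assertions are \'etale local on $M\git G$, and
finitely many charts cover $M_R$. We may therefore assume that
$M=G\times_H(E\oplus W)$.

Suppose that $\beta(t)x$ tends to a point of $Z_R^\circ$. Then its image in
$G/H$ tends to $nH$ for some $n\in N$. By Lemma \ref{attract} we can write
$x=[un,e,w]$ with $u\in U_\beta$. For any point of this form,
$\beta'=n^{-1}\beta n$ is a cocharacter of $R$ and
\[
\beta(t)x=[u_tn,\ e,\ \beta'(t)w],\qquad u_t=\beta(t)u\beta(t)^{-1}\to1 .
\]
Under the principal bundle $G\times E\times W\to M$, the ideal of $GZ_R^\circ$
pulls back to the ideal generated by the coordinates of $w$. So the leading
term exists if and only if $w\in W_{\beta'}\oplus W_{>\beta'}$. It is then
$[n,e,w_{\beta'}]$, where $w_{\beta'}$ is the component of $w$ in $W_{\beta'}$.
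Thus
\begin{equation}\label{Y}
\begin{gathered}
Y_{R,\beta}=\{[un,e,w]:u\in U_\beta,\ n\in N,\ e\in E,\
w\in W_{\beta'}^{ss}+W_{>\beta'}\},\\
\ell([un,e,w])=[n,e,[w_{\beta'}]].
\end{gathered}
\end{equation}
In particular $Y_{R,\beta}$ is $Q_\beta$-invariant and $\ell$ is equivariant.

Split $Y_{R,\beta}$ and $D_{R,\beta}$ into parts $Y'$ and $D'$ according to the
double coset $N_\beta nH$, or equivalently according to the $H$-conjugacy class
of $\beta'$. To study one part we may conjugate by $n$ and so assume that $n=1$
and $\beta'=\beta$. Put $H_\beta=H\cap\stab\beta$. Since $H\subseteq N$, we
have
\[
Q_\beta\cap H=(U_\beta\cap H)\rtimes H_\beta=P_\beta\cap H .
\]
Hence (\ref{Y}) says that $Y'$ is the homogeneous bundle
\begin{equation}\label{part}
Y'=Q_\beta\times_{P_\beta\cap H}\big(E\times(W_\beta^{ss}+W_{>\beta})\big)
\end{equation}
over the $Q_\beta$-orbit of the base point of $G/H$. It is locally closed and
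nonsingular, and by (\ref{cone})
\[
G\times_{Q_\beta}Y'
=G\times_{P_\beta\cap H}\big(E\times(W_\beta^{ss}+W_{>\beta})\big)
=G\times_H(E\times\hat S_\beta).
\]
The cones $\hat S_{\beta'}$ arising from the different parts are distinct and
have equal norms, so they are open and closed in their union. Therefore the
parts $Y'$ are open and closed in $Y_{R,\beta}$, and
$G\times_{Q_\beta}Y_{R,\beta}$ maps isomorphically onto the locally closed
subvariety
\[
\Sigma_{R,\beta}=G\times_H\Big(E\times\bigsqcup_{\beta'}\hat S_{\beta'}\Big).
\]
Here $\beta'$ runs over the $H$-classes in the $N$-class of $\beta$. This
proves (ii) and the first sentence of (i). Comparing with (\ref{cone}) and
(\ref{model}) gives (iii).

It remains to describe $\ell$. By complete reducibility, $\Lie N$ is the sum of
$\Lie R$ and its centraliser in $\Lie G$. So $N_\beta$ has open orbits on
$N/H$, and the parts $D'$ are open in $D_{R,\beta}$. Taking $n=1$ again, we
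have $D'=N_\beta\times_{H_\beta}(E\times Z_\beta^{ss}(W))$. By (\ref{part}),
the map $\ell:Y'\to D'$ is obtained by applying
$N_\beta\times_{H_\beta}(E\times-)$ to
\[
U_\beta\times_{U_\beta\cap H}(W_\beta^{ss}+W_{>\beta})\to Z_\beta^{ss}(W),
\qquad [u,w]\mapsto[w_\beta].
\]
As $U_\beta$ is unipotent, $U_\beta/(U_\beta\cap H)$ is an affine space $\CC^a$
over which $U_\beta$ has a section. The last map is therefore the projection
$\CC^a\times W_{>\beta}\times W_\beta^{ss}\to W_\beta^{ss}$ followed by the
$\CC^*$-bundle $W_\beta^{ss}\to Z_\beta^{ss}(W)$. Since
$N_\beta\to N_\beta/H_\beta$ is \'etale locally trivial, (i) follows.
\end{proof}

\section{Refining the strata by induction}

A \emph{type} is a finite sequence of nonnegative rational numbers followed by
the symbol $\infty$. Types are totally ordered lexicographically. Call a
function $\sigma$ from a variety to the set of types \emph{stratifying} if it
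takes finitely many values, the sets $\{\sigma\ge s\}$ are closed, and its
level sets are nonsingular.

This property is preserved by smooth pullback, and can be checked after smooth
surjective pullback. Also, suppose that $f$ is an upper semicontinuous function
with finitely many nonnegative rational values, and that $\sigma$ is
stratifying on each level set of $f$. Then the concatenation $(f,\sigma)$ is
stratifying.

For every nonsingular $M$ with a good quotient we define a function $\sigma_M$,
by induction on $\dim M$:
\begin{equation}\label{sigma}
\sigma_M(x)=
\begin{cases}
(\dim R,\ \infty)&\text{if }x\in GZ_R^\circ,\\[2pt]
\big(\dim R,\ \|\beta\|^2,\ \sigma_{Z_\beta^{ss}(\NN_z)}([v])\big)
&\text{if }x\in Gy,\ y\in Y_{R,\beta},\ \ell(y)=(z,[v]).
\end{cases}
\end{equation}
The group acting on $Z_\beta^{ss}(\NN_z)$ is $R\cap\stab\beta$, and this
variety has smaller dimension than $M$. When $\dim M=0$ only the first case
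occurs. For a nonsingular projective variety $X$ with a linear action we put
\begin{equation}\label{tau}
\tau_X(x)=\big(\|\beta\|^2,\ \sigma_{Z_\beta^{ss}}(p_\beta(y))\big)
\qquad\text{if }x\in Gy,\ y\in Y_\beta^{ss}.
\end{equation}

\begin{prop}\label{types}
The functions $\sigma_M$ and $\tau_X$ are well defined, $G$-invariant and
stratifying. Moreover $\sigma_M$ is preserved by isomorphisms of the data
consisting of the variety, the group acting on it and the norm.
\end{prop}

\begin{proof}
First, the assertions about $\sigma$ in dimensions at most $\dim X$ imply those
about $\tau_X$. Indeed, by Proposition \ref{morse} the pair
$(\beta,p_\beta(y))$ is determined by $x$ up to conjugation, so $\tau_X$ is
well defined and invariant. It is stratifying on $S_\beta$ because the maps
\[
S_\beta\longleftarrow G\times Y_\beta^{ss}\longrightarrow Z_\beta^{ss}
\]
are smooth and surjective. It is then stratifying on $X$ by Proposition
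\ref{morse}(iii).

Now assume the assertions in dimensions less than $\dim M$. By Proposition
\ref{key}, the triple $(R,\beta,\ell(y))$ in (\ref{sigma}) is determined by $x$
up to conjugation. Conjugation replaces the data $Z_\beta^{ss}(\NN_z)$,
$R\cap\stab\beta$, $[v]$ by isomorphic data, so $\sigma_M$ is well defined and
invariant. For the same reason it is preserved by isomorphisms, and by pullback
along strongly \'etale maps.

By Lemma \ref{coarse} it remains to show that $\sigma_M$ is stratifying on each
$M_R$. We may do this in the model. There (\ref{Y}) gives, for $w\in\Null W$,
\[
\sigma_M([g,e,w])=
\begin{cases}
(\dim R,\ \infty)&\text{if }w=0,\\
\big(\dim R,\ \tau_{\PP(W)}([w])\big)&\text{if }w\ne0,
\end{cases}
\]
where $\PP(W)$ is regarded as an $R$-variety. Since $\dim\PP(W)<\dim M$, the
function $\tau_{\PP(W)}$ is stratifying, and the unstable locus of $\PP(W)$ is
a union of its level sets. So the right hand side is stratifying on
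$G\times E\times\Null W$, and this variety maps smoothly onto $M_R$.
\end{proof}

\section{The refined Morse stratification}

Take $M=X^{ss}$. Then $X$ is partitioned into the sets $GZ_R^\circ$, the sets
$\Sigma_{R,\beta}$, and the Morse strata $S_\beta$ with $\beta\ne0$. Define the
\emph{refined strata} of $X$ to be the nonempty intersections of these sets
with the level sets of $\tau_X$. Order them by setting $S<S'$ if
$\tau_X(S)<\tau_X(S')$.

\begin{thm}[Kirwan]\label{main}
The refined strata form a finite partition of $X$ which refines the Morse
stratification and has the following properties.

\noindent i) The refined strata are nonsingular, locally closed and
$G$-invariant.

\noindent ii) If $X$ is connected and $X^s\ne\emptyset$, then $X^s$ is a
refined stratum, and it is the only open one.

\noindent iii) Every refined stratum $S$ satisfies
$\overline S\subseteq S\cup\bigcup_{S'>S}S'$.

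\noindent iv) $X^{ss}$ is a union of refined strata, each of which precedes
every refined stratum outside $X^{ss}$.

\noindent v) Every refined stratum has one of the following forms, the first
two being those which lie in $X^{ss}$.
\begin{itemize}
\item[(a)] $G\times_NZ_R^\circ$. Here $Z_R^\circ$ is the set of $N/R$-stable
points of the nonsingular linear section $Z_R$, with the corresponding sets for
larger subgroups $R'$ removed.
\item[(b)] $G\times_{Q_\beta}\ell^{-1}(F)$. Here $\ell$ is a fibration with
fibres $\CC^k\times\CC^*$, and $F$ is a locally trivial subbundle of the
projectivised normal bundle $\PP(\NN)$ over $Z_R^\circ$. The fibre of $F$ at $z$
is a union of refined strata of $Z_\beta^{ss}(\NN_z)$ for the group
$R\cap\stab\beta$.
\item[(c)] $G\times_{P_\beta}p_\beta^{-1}(F)$ with $\beta\ne0$. Here $p_\beta$
is a fibration in affine spaces, and $F$ is a union of refined strata of
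$Z_\beta^{ss}$ for the group $\stab\beta$.
\end{itemize}
In (b) and (c) the strata of the smaller action are open and closed in the
union concerned, and are themselves of the form (a) or (b). The recursion ends
after finitely many steps with strata of the form (a).
\end{thm}

\begin{proof}
By Proposition \ref{morse}(iii), Lemma \ref{coarse} and Proposition
\ref{key}(iii), there are finitely many refined strata and each is open and
closed in its level set of $\tau_X$. Since $\tau_X$ is invariant and
stratifying, (i) and (iii) follow.

For trivial $R$ we have $GZ_R^\circ=X^s$, on which $\tau_X$ is constant. Under
the hypotheses of (ii) this open set is dense, so no other stratum is open.
Part (iv) holds because a point is semistable exactly when the first entry of
its type is $0$.

In (v), form (a) is given by Lemmas \ref{coarse} and \ref{stable}. Form (c) is
given by Proposition \ref{morse} and (\ref{tau}), with $F$ a level set of
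$\sigma_{Z_\beta^{ss}}$. Form (b) is given by Proposition \ref{key} and
(\ref{sigma}), with $F\subseteq D_{R,\beta}$ the set where
$\sigma_{Z_\beta^{ss}(\NN_z)}([v])$ takes a fixed value. This $F$ is locally a
product, because $\NN$ is locally a product as a bundle of representations of
$R$ and $\sigma$ is preserved by isomorphisms. The level sets occurring in (b)
and (c) lie in semistable sets, and the first sentence of the proof applies to
them. Each use of (b) lowers the dimension, so the recursion stops.
\end{proof}

\begin{rem}
Although the proof does not need it, the strata can be compared with those of
\cite{K05}. Suppose that $x\notin GZ_R^\circ$ and $\beta(t)x\to z\in Z_R^\circ$.
The lift of this curve to the blow-up along $GZ_R^\circ$ converges to the
direction of its first nonzero normal term. That direction has weight
$\|\beta\|^2$ exactly when our leading term exists and is nonzero. So
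$Y_{R,\beta}$ is the variety called $Y_\beta^{\backslash E}$ in
\cite[$\S$3]{K05}, and Proposition \ref{key} recovers the description of the
strata $\Sigma_\gamma$ given there. The subsequent refinement follows the same
recursion as \cite[$\S\S$4--5]{K05}, up to the way in which connected
components are grouped.
\end{rem}

\begin{example}\label{correction}
In \cite{K05} the strata of form (a) are written as $GZ_R^s$. The removal of
the sets $Z_{R'}^s$ cannot be omitted, however, in either construction. Let
$G=SL(2;\CC)$ act on $\PP(\CC\oplus\mathfrak{sl}_2\oplus\mathfrak{sl}_2)$ and
let $R$ be a maximal torus. Then $N/R$ is finite, so $Z_R^s$ is the whole plane
$Z_R$. This plane contains the $G$-fixed point $[1:0:0]$, which already forms
the stratum belonging to $R'=G$.
\end{example}

\begin{example}
Let $SL(2;\CC)$ act on the projective space of binary forms of degree
$2m\ge4$. Up to conjugacy the only nontrivial $R$ which occurs is the diagonal
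torus, and $Z_R^\circ$ is the point $[x^my^m]$. The weights of $W$ are
$\pm4,\pm6,\dots,\pm2m$. Up to the action of $N$ there is one $\beta$ for each
$j$ with $2\le j\le m$, and $Z_\beta^{ss}(W)$ is a point, so the induction
stops at once. The stratum $\Sigma_{R,\beta}$ consists of the forms equivalent
to
\[
x^my^m+\sum_{i=j}^m a_i\,x^{m+i}y^{m-i}\qquad\text{with }a_j\ne0 .
\]
The leading term is $a_jx^{m+j}y^{m-j}$. These are the strata found in
\cite[$\S$5]{K05}.
\end{example}

\end{document}
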